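\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Spectral Determination of Even Zonal Potentials\\ on Convex Surfaces of Revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the operator $-\Delta+V$ with a bounded zonal potential on the round
two-sphere or, more generally, on a convex surface of revolution with an
equatorial symmetry. We prove that every even potential is determined by its
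spectrum among all zonal potentials. The eigenvalues carry no angular momentum
labels, and no smoothness, smallness or genericity is assumed. An arbitrary zonal
potential is determined by its spectra in a weak external field. Whether one
spectrum suffices, up to reflection, for a potential that is not even is left
open.
\end{abstract}

\section{Introduction}

The eigenvalues of a Schr\"odinger operator $-\Delta+V$ on the round sphere
gather in clusters around those of the Laplacian. Weinstein \cite{We} showed that
their limiting distribution inside the clusters is the distribution of values of
the Radon transform of $V$. Guillemin \cite{Gu78,Gu81} and Widom \cite{Wi}
developed these band invariants in order to decide whether the spectrum
determines $V$ up to an isometry, and obtained positive answers for special
potentials, such as spherical harmonics of low degree.

\medskip\noindent
The simplest infinite-dimensional class consists of the \emph{zonal} potentials,
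which are invariant under the rotations about an axis. It was studied by Gurarie
\cite{Gur}, who expanded the eigenvalue shifts for smooth $V$, recovered the
potential from the coefficients of this expansion and obtained a local rigidity
result. The expansion is written for eigenvalues labelled by their angular
momentum. The spectrum itself provides no such labels, and the following problem
remains: \emph{does the spectrum determine a zonal potential, up to reflection in
the equator, among all zonal potentials?}

\medskip\noindent
One label can always be recovered. As Br\"uning and Heintze \cite{BH} observed
for the Laplacian of a surface of revolution, the eigenvalues of angular momentum
zero are those of odd multiplicity. They form the spectrum of a singular
Sturm--Liouville problem. In the spirit of Borg's theorem \cite{Bo}, this settles
the question when \emph{both} objects being compared are symmetric about the
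equator, which is the setting of \cite{BH}. Without this symmetry one also needs
a sequence of norming constants, and these are not part of the data. For metrics,
Zelditch \cite{Ze} dispensed with the symmetry under assumptions of analyticity
and non-degeneracy.

\medskip\noindent
In this paper we solve the problem for every even potential, with no symmetry
assumed for the competitor. The missing norming constants are replaced by a
\emph{single number} supplied by the other angular momenta, namely the integral
of the potential.

\medskip\noindent
Let $M$ be the two-sphere with a smooth metric of revolution
\begin{equation}\label{eq:metric}
 ds^2+a(s)^2\,d\theta^2\,,\qquad s\in[0,L]\,,\quad \theta\in\R/2\pi\Z\,.
\end{equation}
Thus $a>0$ on $(0,L)$, $a(s)=s+O(s^3)$ at the north pole $N=\{s=0\}$, and
similarly at the south pole. The Gauss curvature is $K=-a''/a$. We use the
following assumptions:
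\begin{itemize}
\item[(A1)] $K\ge0$ on $M$;
\item[(A2)] $a(L-s)=a(s)$ for all $s\in[0,L]$.
\end{itemize}
Both hold for the round sphere, where $a(s)=\sin s$, and for every spheroid.

\medskip\noindent
A zonal potential is a real function $V\in L^\infty(0,L)$, regarded as a function
on $M$. It is \emph{even} if $V(L-s)=V(s)$ almost everywhere. The operator
\[
 H(V)=-\Delta+V\,,\qquad D(H(V))=H^2(M)\,,
\]
is self-adjoint with discrete spectrum. Two potentials are \emph{isospectral} if
the corresponding operators have the same eigenvalues with the same
multiplicities. Our first main result is the following.

\begin{thm}[Even potentials]\label{thm:even}
Assume {\rm(A1)} and {\rm(A2)}, and let $V$ be an even zonal potential. If a
zonal potential $\wt V$ is isospectral to $V$, then $\wt V=V$ almost everywhere.
\end{thm}

\noindent
In particular, the spectrum decides whether a zonal potential is even. The second
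result applies to all zonal potentials and does not use (A2). On the round
sphere, the function $a'$ that appears in it is the height function, that is, the
potential of a uniform field.

\begin{thm}[Arbitrary potentials in an external field]\label{thm:field}
Assume {\rm(A1)}, and let $\mathcal T\subset\R$ be a set with a finite
accumulation point. If $V+ta'$ and $\wt V+ta'$ are isospectral for every
$t\in\mathcal T$, then $\wt V=V$ almost everywhere.
\end{thm}

\noindent
Both theorems follow from one inequality. Let
\[
 \sigma_0(V)=\{\lambda_0(V)<\lambda_1(V)<\cdots\}
\]
be the spectrum of $H(V)$ restricted to zonal functions, and let $u_n$ be the
corresponding real eigenfunctions, normalized in $L^2(M)$. We set
\begin{equation}\label{eq:md}
 \mm(V)=\int_M V\,dA\,,\qquad d_n(V)=\int_M a'\,u_n^2\,dA\,.
\end{equation}
Throughout the paper, a tilde marks the objects associated with $\wt V$.

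\begin{thm}[Convexity inequality]\label{thm:ineq}
Assume {\rm(A1)}, and suppose that $\sigma_0(\wt V)=\sigma_0(V)$. Then the
sequence
\[
 \kappa_n=\log\frac{\wt u_n(N)^2}{u_n(N)^2}\,,\qquad n\ge0\,,
\]
is absolutely summable, and
\begin{equation}\label{eq:ineq}
 \mm(\wt V)-\mm(V)\ \ge\ 4\pi\sum_{n\ge0}\kappa_n\,d_n(V)\,.
\end{equation}
Equality holds if and only if $\wt V=V$ almost everywhere.
\end{thm}

\noindent
In the setting of Theorem~\ref{thm:even} all the $d_n(V)$ vanish. An even
potential is therefore the unique minimizer of $\mm$ among the zonal potentials
with the same $\sigma_0$, and $\mm$ is a heat invariant. For constant $V$ this is
an instance of the theorem of Ambarzumian \cite{Am}; see also \cite{Ha}. Our last
result shows that the two invariants $\sigma_0$ and $\mm$ determine no other
potential.

\begin{thm}[Potentials that are not even]\label{thm:sharp}
Assume {\rm(A1)} and {\rm(A2)}. If a zonal potential $V$ is not even, there is a
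one-parameter family of pairwise distinct zonal potentials $\wt V$ with
$\sigma_0(\wt V)=\sigma_0(V)$ and $\mm(\wt V)=\mm(V)$.
\end{thm}

\noindent
These potentials are not claimed to be isospectral on $M$. We do \emph{not} settle
the one-spectrum problem for potentials that are not even, nor do we treat
competitors that are not zonal.

\medskip\noindent
We briefly describe the proof of Theorem~\ref{thm:ineq}. The difference $\wt V-V$
is $-2$ times the second derivative of the logarithm of a Fredholm determinant.
For regular problems this is a classical consequence of the Gel'fand--Levitan
equation \cite{GL}; see Dyson \cite{Dy}. We derive it for two singular endpoints
by the method of spectral mappings \cite{FY}. Integrating twice by parts against
the area element produces the curvature $K$, and Jensen's inequality for the
determinant then gives \eqref{eq:ineq}. Two earlier results are close in spirit.
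P\"oschel and Trubowitz \cite{PT} showed that the even potential has the smallest
$L^2$ norm in its Dirichlet isospectral set on an interval. Bloch, Flaschka and
Ratiu \cite{BFR} proved a convexity theorem for isospectral Jacobi matrices, of
which Corollary~\ref{cor:dipole} below is a continuous counterpart.

\medskip\noindent
Section~\ref{sec:eig} contains the direct theory, and
Sections~\ref{sec:exp}--\ref{sec:det} establish the determinant formula.
Theorem~\ref{thm:ineq} is proved in Section~\ref{sec:conv}, and the other three
theorems in Section~\ref{sec:uni}. The appendix gives a physical interpretation
and some open questions.

\section{Eigenvalue analysis for angular momentum zero}\label{sec:eig}

Neither (A1) nor (A2) is used in Sections~\ref{sec:eig}--\ref{sec:det}.

\subsection{Regular solutions}

For a zonal function $u$, put $y=\sqrt a\,u$. The equation $H(V)u=zu$ reads
$-(au')'+Vau=zau$ on $(0,L)$, or equivalently
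\begin{equation}\label{eq:ode}
 -y''+qy=zy\,,\qquad q=V-\frac K2-\frac{a'^2}{4a^2}\,.
\end{equation}
The function $\hat q(s)=q(s)+\frac1{4s^2}$ is bounded on $(0,b)$ for every $b<L$.
Write $z=k^2$ and
\[
 j(s)=\sqrt s\,J_0(ks)\,,\qquad h(s)=\sqrt s\,Y_0(ks)\,,\qquad
 \mathcal G(s,t)=\frac\pi2\bigl(h(s)j(t)-j(s)h(t)\bigr)\,,
\]
where $J_0$ and $Y_0$ are the Bessel functions of order zero. Both $j$ and
$\mathcal G$ are entire in $z$. Let $\varphi(z,s)$ be the solution of the Volterra
equation
\begin{equation}\label{eq:volterra}
 \varphi(z,s)=j(s)+\int_0^s\mathcal G(s,t)\,\hat q(t)\,\varphi(z,t)\,dt\,.
\end{equation}
It is entire in $z$, solves \eqref{eq:ode}, and satisfies
$\varphi(z,s)\sim\sqrt s$ as $s\to0$. Every solution independent of $\varphi$
behaves like a nonzero multiple of $\sqrt s\,\log s$.

\medskip\noindent
For $u=\varphi/\sqrt a$, the function $au'$ has a limit at $0$, and this limit
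vanishes because $u$ is bounded. Hence $au'=\int_0^s(V-z)au$ and $u'=O(s)$. It
follows that, for all $z$ and $\lambda$,
\begin{equation}\label{eq:green}
 \varphi(\lambda,s)\varphi'(z,s)-\varphi'(\lambda,s)\varphi(z,s)
 =(\lambda-z)\int_0^s\varphi(\lambda,t)\varphi(z,t)\,dt\,.
\end{equation}

\medskip\noindent
The following estimates are of a standard type for perturbed Bessel operators
(compare \cite{KST}). By complex conjugation it is enough to consider $k$ in the
first quadrant. We write $\eta=\operatorname{Im}k$.

\begin{lemma}\label{lem:est}
Let $0<b<L$ and $|k|\ge2$. Estimate {\rm(i)} is uniform for $s\in(0,b]$, and the
others are uniform for $s$ in compact subsets of $(0,b]$.
\begin{enumerate}[\rm(i)]
\item $|\varphi(z,s)|\le C|k|^{-1/2}e^{\eta s}$.
\item One has
\begin{align*}
 \varphi(z,s)&=\sqrt{\frac2{\pi k}}\,
 \Bigl(\cos\bigl(ks-\tfrac\pi4\bigr)+O\bigl(e^{\eta s}/|k|\bigr)\Bigr)\,,\\
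 \varphi'(z,s)&=-\sqrt{\frac{2k}\pi}\,
 \Bigl(\sin\bigl(ks-\tfrac\pi4\bigr)+O\bigl(e^{\eta s}/|k|\bigr)\Bigr)\,.
\end{align*}
\item For $k=i\nu$ with $\nu>0$,
\[
 \varphi(z,s)=j(s)\Bigl(1+\frac1{2\nu}\int_0^s\hat q(t)\,dt
 +O\bigl(\nu^{-2}\log\nu\bigr)\Bigr)\,.
\]
\item For real $k$,
\[
 k^2\varphi^2+\varphi'^2=(k^2j^2+j'^2)
 \Bigl(1+\frac1k\int_0^s\cos(2kt)\,\hat q(t)\,dt+O\bigl(k^{-2}\log k\bigr)\Bigr)\,.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w(s)=\bigl(s/(1+|k|s)\bigr)^{1/2}$ and $\ell(x)=1+\log^+(1/x)$. For $x$ in
the first quadrant, the classical expansions at $0$ and at infinity \cite{Wa}
give
\[
 |J_0(x)|\le C(1+|x|)^{-1/2}e^{\operatorname{Im}x}\,,\qquad
 |H_0^{(1)}(x)|\le C\,\ell(|x|)\,(1+|x|)^{-1/2}e^{-\operatorname{Im}x}\,,
\]
where $H_0^{(1)}=J_0+iY_0$. Expressing $\mathcal G$ through $J_0$ and
$H_0^{(1)}$, we find for $0<t\le s\le b$
\[
 |j(s)|\le Cw(s)e^{\eta s}\,,\qquad
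 |\mathcal G(s,t)|\le Cw(s)w(t)\,\ell(|k|t)\,e^{\eta(s-t)}\,.
\]
When $s$ stays away from $0$, the derivative $\partial_s\mathcal G$ obeys the same
bound multiplied by $|k|$. Since $\int_0^bw(t)^2\ell(|k|t)\,dt\le C/|k|$,
iterating \eqref{eq:volterra} yields
\begin{equation}\label{eq:basic}
 |\varphi|\le Cw(s)e^{\eta s}\,,\qquad
 |\varphi-j|\le\frac C{|k|}\,w(s)e^{\eta s}\,,
\end{equation}
and $|\varphi'-j'|\le Cw(s)e^{\eta s}$ away from $0$. Together with the
asymptotics of $J_0$, this proves (i) and (ii). It also shows that replacing
$\varphi$ by $j$ under the integral in \eqref{eq:volterra} causes an error
$O(|k|^{-2}w(s)e^{\eta s})$.

\medskip\noindent
For $k=i\nu$ we have $j(s)=\sqrt s\,I_0(\nu s)\ge c\,w(s)e^{\nu s}$, and
\[
 \mathcal G(s,t)=\sqrt{st}\,
 \bigl(I_0(\nu s)K_0(\nu t)-K_0(\nu s)I_0(\nu t)\bigr)\,,
\]
with the modified Bessel functions $I_0$ and $K_0$. Thus
\[
 \frac{\varphi}{j}=1+\int_0^st\,I_0(\nu t)K_0(\nu t)\,\hat q\,dt
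 -\frac{K_0(\nu s)}{I_0(\nu s)}\int_0^st\,I_0(\nu t)^2\,\hat q\,dt+O(\nu^{-2})\,.
\]
The term containing $I_0(\nu t)^2$ is $O(\nu^{-2})$. As
$xI_0(x)K_0(x)=\frac12+O\bigl((1+x)^{-1}\bigr)$ for $x>0$, we obtain (iii).

\medskip\noindent
For real $k$, equation \eqref{eq:volterra} gives
$(\varphi,\varphi')=\alpha\,(j,j')+\beta\,(h,h')$ with
\[
 \alpha=1-\frac\pi2\int_0^sh\hat q\varphi\,dt\,,\qquad
 \beta=\frac\pi2\int_0^sj\hat q\varphi\,dt=O(k^{-1})\,.
\]
By \eqref{eq:basic} and the estimate
$xJ_0(x)Y_0(x)=-\frac1\pi\cos2x+O\bigl((1+x)^{-1}\bigr)$,
\[
 \alpha=1+\frac1{2k}\int_0^s\cos(2kt)\,\hat q(t)\,dt+O(k^{-2}\log k)\,.
\]
Finally, $k^2j^2+j'^2$ and $k^2h^2+h'^2$ are both $\frac{2k}\pi+O(1)$, while
$k^2jh+j'h'=O(1)$. This proves (iv).
\end{proof}

\subsection{The characteristic function}

Let $\varphi^r$ and $\hat q^{\,r}$ be the objects associated with the reflected
data $a(L-\cdot)$ and $V(L-\cdot)$. Then $\chi(z,s)=\varphi^r(z,L-s)$ is the
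solution of \eqref{eq:ode} with $\chi\sim\sqrt{L-s}$ as $s\to L$. The Wronskian
\[
 W(z)=\varphi'(z,s)\chi(z,s)-\varphi(z,s)\chi'(z,s)
\]
is entire and independent of $s$.

\medskip\noindent
The zeros of $W$ are exactly the points of $\sigma_0(V)$. Indeed, an
eigenfunction $u\in H^2(M)$ is bounded, so if it is zonal then $\sqrt a\,u$ is a
multiple of both $\varphi$ and $\chi$. Conversely, if $W(z)=0$, then
$u=\varphi/\sqrt a$ is Lipschitz on $M$ and is a weak solution of $H(V)u=zu$. In
particular each $\lambda_n=\lambda_n(V)$ has only one zonal eigenfunction, up to a
factor. We write
\[
 \varphi_n=\varphi(\lambda_n,\cdot)\,,\qquad
 \chi(\lambda_n,\cdot)=c_n\varphi_n\,,\qquad
 \rho_n=\Bigl(\int_0^L\varphi_n^2\,ds\Bigr)^{-1}\,.
\]
Differentiating \eqref{eq:green} and its analogue for $\chi$ with respect to $z$
gives
\begin{equation}\label{eq:Wdot}
 \frac{dW}{dz}(\lambda_n)=-c_n\int_0^s\varphi_n^2\,dt-c_n\int_s^L\varphi_n^2\,dt
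 =-\frac{c_n}{\rho_n}\,,
\end{equation}
so the zeros of $W$ are simple.

\medskip\noindent
Lemma~\ref{lem:est}(ii) at $s=L/2$ shows that
\begin{equation}\label{eq:Wasym}
 W(k^2)=\frac2\pi\cos(kL)+O\bigl(e^{\eta L}/|k|\bigr)\,.
\end{equation}
On the circles $C_p=\{|z|=(p\pi/L)^2\}$, where $p$ is a large integer, we
therefore have
\begin{equation}\label{eq:Wlower}
 |W(z)|\ge c\,e^{\eta L}\,.
\end{equation}
By Rouch\'e's theorem, $W$ has exactly $p$ zeros inside $C_p$. Together with
\eqref{eq:Wasym}, this gives
\begin{equation}\label{eq:kn}
 k_n:=\sqrt{\lambda_n}=\Bigl(n+\frac12\Bigr)\frac\pi L+O\Bigl(\frac1n\Bigr)\,,
 \qquad n\to\infty\,.
\end{equation}

\subsection{Norming constants}

The functions $\phi_n=\sqrt{\rho_n}\,\varphi_n$ form an orthonormal basis of
$L^2(0,L)$, and we may take $u_n=\phi_n/\sqrt{2\pi a}$. Hence
\begin{equation}\label{eq:dict}
 u_n(N)^2=\frac{\rho_n}{2\pi}\,,\qquad
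 d_n(V)=\int_0^La'\phi_n^2\,ds\,,\qquad
 \mm(V)=2\pi\int_0^LVa\,ds\,.
\end{equation}

\begin{lemma}\label{lem:norming}
One has $\sum_n\bigl|\log|c_n|\bigr|<\infty$ and $\rho_n=O(n)$. The functions
$\phi_n$ are bounded on $[0,L]$, uniformly in $n$.
\end{lemma}

\begin{proof}
For large $n$, the number $c_n^2$ is the quotient of $k_n^2\chi^2+\chi'^2$ by
$k_n^2\varphi^2+\varphi'^2$, evaluated at $z=\lambda_n$ and $s=L/2$. By
Lemma~\ref{lem:est}(iv) and \eqref{eq:kn},
\[
 \log c_n^2=\frac1{k_n}\int_0^{L/2}\cos\frac{(2n+1)\pi t}L\,
 \bigl(\hat q^{\,r}(t)-\hat q(t)\bigr)\,dt+O(n^{-2}\log n)\,.
\]
These cosines are orthogonal on $(0,L/2)$, so the integrals form a square
summable sequence. The first claim follows from the Cauchy--Schwarz inequality.

\medskip\noindent
Lemma~\ref{lem:est}(ii) gives $\int_{L/4}^{L/2}\varphi_n^2\,ds\ge c/n$, hence
$\rho_n=O(n)$. Lemma~\ref{lem:est}(i) then bounds $\phi_n$ on $[0,L/2]$. On
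$[L/2,L]$ we use $\varphi_n=\chi(\lambda_n,\cdot)/c_n$ and $|c_n|\to1$.
\end{proof}

\subsection{Summary and notation}\label{sub:notation}

From here to the end of Section~\ref{sec:conv}, $V$ and $\wt V$ are zonal
potentials with $\sigma_0(\wt V)=\sigma_0(V)$, and $v=\wt V-V$.

\medskip\noindent
The quotient $\wt W/W$ is entire. By \eqref{eq:Wasym} it tends to $1$ uniformly on
the circles $C_p$, so that
\begin{equation}\label{eq:sameW}
 \wt W=W\,.
\end{equation}
It follows from \eqref{eq:Wdot} and \eqref{eq:dict} that
$e^{\kappa_n}=\wt\rho_n/\rho_n=\wt c_n/c_n$. Lemma~\ref{lem:norming} now shows
that $(\kappa_n)\in\ell^1$, which is the first assertion of
Theorem~\ref{thm:ineq}. We set
\[
 f_n=e^{\kappa_n}-1\,,\qquad
 \psi_n=\sqrt{\rho_n}\,\wt\varphi_n=e^{-\kappa_n/2}\,\wt\phi_n\,,\qquad
 G_{mn}(s)=\int_0^s\phi_m\phi_n\,dt\,.
\]
The sequence $(f_n)$ belongs to $\ell^1$, and the functions $\psi_n$ are uniformly
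bounded.

\section{Partial fraction expansions}\label{sec:exp}

We now compare the two potentials through mixed products of their regular
solutions. For $s\in(0,L)$, define
\[
 P(z,s)=\frac{\wt\chi\varphi'-\wt\varphi\chi'}{W}\,,\qquad
 Q(z,s)=\frac{\wt\varphi\chi-\wt\chi\varphi}{W}\,.
\]
The definition of $W$ gives at once
\begin{equation}\label{eq:PQ}
 \wt\varphi=P\varphi+Q\varphi'\,.
\end{equation}

\begin{prop}\label{prop:exp}
For $s\in(0,L)$ and $z\notin\sigma_0(V)$,
\begin{equation}\label{eq:exp}
 P(z,s)=1-\sum_{n\ge0}\frac{f_n\psi_n(s)\phi_n'(s)}{z-\lambda_n}\,,\qquad
 Q(z,s)=\sum_{n\ge0}\frac{f_n\psi_n(s)\phi_n(s)}{z-\lambda_n}\,,
\end{equation}
and both series converge absolutely.
\end{prop}

\begin{proof}
Fix $s$. Absolute convergence follows from $(f_n)\in\ell^1$ and
$\phi_n'(s)=O(n)$.

\medskip\noindent
a. \emph{Residues.} At $z=\lambda_n$, the numerators of $P$ and $Q$ are
$(\wt c_n-c_n)\wt\varphi_n\varphi_n'$ and $(c_n-\wt c_n)\wt\varphi_n\varphi_n$. By
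\eqref{eq:Wdot} and \eqref{eq:sameW},
\[
 \frac{c_n-\wt c_n}{\frac{dW}{dz}(\lambda_n)}=\wt\rho_n-\rho_n=f_n\rho_n\,.
\]
The residues of $P$ and $Q$ are therefore $-f_n\psi_n\phi_n'$ and
$f_n\psi_n\phi_n$.

\medskip\noindent
b. \emph{Decay on the contours.} We write
\[
 P-1=\frac{(\wt\chi-\chi)\varphi'-(\wt\varphi-\varphi)\chi'}W\,,\qquad
 Q=\frac{(\wt\varphi-\varphi)\chi-(\wt\chi-\chi)\varphi}W\,.
\]
The leading terms in Lemma~\ref{lem:est}(ii) do not depend on the potential. With
\eqref{eq:Wlower}, this gives $P-1=O(1/p)$ and $Q=O(1/p^2)$ on $C_p$.

\medskip\noindent
Consequently the integrals of $(P(\zeta,s)-1)/(\zeta-z)$ and
$Q(\zeta,s)/(\zeta-z)$ over $\zeta\in C_p$ tend to zero as $p\to\infty$. The
residue theorem yields \eqref{eq:exp}.
\end{proof}

\begin{coro}\label{cor:exp}
For every $s\in(0,L)$,
\begin{equation}\label{eq:diag}
 \sum_{n\ge0}f_n\psi_n(s)\phi_n(s)
 =\frac14\Bigl(\int_s^Lv\,dt-\int_0^sv\,dt\Bigr)\,,
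\end{equation}
and, for every $m\ge0$,
\begin{equation}\label{eq:system}
 \psi_m(s)+\sum_{n\ge0}G_{mn}(s)\,f_n\psi_n(s)=\phi_m(s)\,.
\end{equation}
\end{coro}

\begin{proof}
Let $z=-\nu^2$ with $\nu\to+\infty$. By \eqref{eq:exp} and dominated convergence,
$zQ(z,s)$ tends to the left-hand side of \eqref{eq:diag}. On the other hand,
\[
 Q=\frac{\varphi\chi}W\Bigl(\frac{\wt\varphi}\varphi-\frac{\wt\chi}\chi\Bigr)\,.
\]
Lemma~\ref{lem:est}(ii) and \eqref{eq:Wasym} give $\varphi\chi/W\sim1/(2\nu)$, and
Lemma~\ref{lem:est}(iii) gives
\[
 \frac{\wt\varphi}\varphi-\frac{\wt\chi}\chi
 =\frac1{2\nu}\Bigl(\int_0^sv\,dt-\int_s^Lv\,dt\Bigr)+o(1/\nu)\,.
\]
This proves \eqref{eq:diag}.

\medskip\noindent
Next, inserting \eqref{eq:exp} into \eqref{eq:PQ} and using \eqref{eq:green}, we
find
\[
 \wt\varphi(z,s)=\varphi(z,s)
 -\sum_{n\ge0}f_n\psi_n(s)\int_0^s\phi_n(t)\varphi(z,t)\,dt\,.
\]
This series converges locally uniformly in $z$, so the identity extends to
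$z=\lambda_m$. Multiplying it by $\sqrt{\rho_m}$ gives \eqref{eq:system}.
\end{proof}

\section{Application of the expansions: a determinant formula}\label{sec:det}

Let $A$ be the operator on $L^2(0,L)$ defined by
\[
 A\phi_n=e^{\kappa_n}\phi_n\,,\qquad n\ge0\,.
\]
It is positive and invertible, and $A-I$ is of trace class. Let $\Pi_s$ denote
multiplication by the indicator function of $(0,s)$. The determinant in
\begin{equation}\label{eq:T}
 T(s)=\log\det\bigl(I+\Pi_s(A-I)\Pi_s\bigr)\,,\qquad s\in[0,L]\,,
\end{equation}
is positive, and
\begin{equation}\label{eq:Tends}
 T(0)=0\,,\qquad T(L)=\sum_{n\ge0}\kappa_n\,.
\end{equation}

\begin{prop}\label{prop:det}
The function $T$ is of class $C^1$ on $[0,L]$, its derivative is Lipschitz, and
\[
 \wt V-V=-2\,T''\qquad\text{almost everywhere.}
\]
\end{prop}

\begin{proof}
Consider the $\ell^2$-valued functions
\[
 \xi(s)=\bigl(|f_n|^{1/2}\phi_n(s)\bigr)_{n\ge0}\,,\qquad
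 \zeta(s)=\bigl(|f_n|^{1/2}\psi_n(s)\bigr)_{n\ge0}\,.
\]
They are continuous on $[0,L]$, by Section~\ref{sub:notation}. Let $E$ be the
diagonal matrix with entries $\sgn f_n$. Let $\Xi:\ell^2\to L^2(0,L)$ be the
Hilbert--Schmidt operator sending the $n$-th basis vector to $|f_n|^{1/2}\phi_n$.
Then $A-I=\Xi E\,\Xi^*$, and therefore
\[
 T(s)=\log\det\bigl(I+\Gamma(s)E\bigr)\,,\qquad
 \Gamma(s)=\Xi^*\Pi_s\Xi=\int_0^s\xi(t)\,\langle\xi(t),\cdot\,\rangle\,dt\,.
\]
The map $\Gamma$ is $C^1$ in trace norm. The operator $I+\Gamma E$ is invertible,
since its determinant does not vanish. Hence $T$ is $C^1$ and
\[
 T'(s)=\bigl\langle\xi(s),E\,(I+\Gamma(s)E)^{-1}\xi(s)\bigr\rangle\,.
\]
The system \eqref{eq:system}, with its $m$-th equation multiplied by
$|f_m|^{1/2}$, reads $(I+\Gamma E)\zeta=\xi$. It follows that
\[
 T'(s)=\langle\xi(s),E\zeta(s)\rangle=\sum_{n\ge0}f_n\psi_n(s)\phi_n(s)\,,
\]
and \eqref{eq:diag} completes the proof.
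\end{proof}

\section{Convexity of the integral of the potential}\label{sec:conv}

\subsection{Jensen's inequality for the determinant}

We subtract from $T$ its linear part in $(\kappa_n)$ and set
\begin{equation}\label{eq:R}
 R(s)=T(s)-\sum_{n\ge0}\kappa_n\,G_{nn}(s)\,.
\end{equation}
Since $(\kappa_n)\in\ell^1$ and the $\phi_n$ are uniformly bounded, $R$ is $C^1$
on $[0,L]$. By \eqref{eq:Tends},
\begin{equation}\label{eq:Rends}
 R(0)=R(L)=0\,.
\end{equation}

\begin{lemma}\label{lem:jensen}
One has $R\ge0$ on $[0,L]$. If $R(s)=0$ for some $s\in(0,L)$, then $\kappa_n=0$
for all $n$.
\end{lemma}

\begin{proof}
\emph{Step 1: the inequality.}
Fix $s\in(0,L)$. Choose an orthonormal basis $(e_i)$ of $L^2(0,s)$ made of
eigenvectors of the compact self-adjoint operator $\Pi_s(A-I)\Pi_s$, and put
$p_{in}=|\langle e_i,\phi_n\rangle|^2$. Then
\[
 \sum_np_{in}=1\,,\qquad \sum_ip_{in}=G_{nn}(s)\,,\qquad
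 T(s)=\sum_i\log\langle e_i,Ae_i\rangle\,.
\]
By concavity of the logarithm,
\begin{equation}\label{eq:jensen}
 \log\langle e_i,Ae_i\rangle=\log\sum_np_{in}e^{\kappa_n}
 \ \ge\ \sum_np_{in}\kappa_n\,.
\end{equation}
Summing over $i$ gives $R(s)\ge0$. The double series converges absolutely because
$(\kappa_n)\in\ell^1$.

\medskip\noindent
\emph{Step 2: the case of equality.}
Suppose that $R(s)=0$. Then equality holds in \eqref{eq:jensen} for each $i$, so
that $\kappa_n$ is constant on the set $\{n:p_{in}>0\}$. Every $e_i$ is thus an
eigenvector of $A$, and $A$ commutes with $\Pi_s$.

\medskip\noindent
Assume that $\kappa_n\ne0$ for some $n$. The set
$\Lambda=\{m:\kappa_m=\kappa_n\}$ is finite, because $\kappa_m\to0$. The
projection $\Pi_s$ preserves the eigenspaces of $A$, so
\[
 \Pi_s\phi_n=\sum_{m\in\Lambda}b_m\phi_m
\]
for some coefficients $b_m$. This sum vanishes on $(s,L)$. Applying
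$-d^2/ds^2+q$ repeatedly on that interval, we obtain
$\sum_{m\in\Lambda}b_m\lambda_m^{\,r}\phi_m=0$ on $(s,L)$ for every $r\ge0$. The
$\lambda_m$ are distinct, and no $\phi_m$ vanishes on an interval. Hence all the
$b_m$ are zero. But then $\phi_n$ vanishes on $(0,s)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ineq}}

We integrate by parts twice. By Proposition~\ref{prop:det} and $a(0)=a(L)=0$,
\[
 \int_0^L(\wt V-V)\,a\,ds=2\int_0^LT'a'\,ds
 =2\sum_{n\ge0}\kappa_n\int_0^La'\phi_n^2\,ds+2\int_0^LR'a'\,ds\,.
\]
By \eqref{eq:Rends} and $a''=-Ka$, the last integral equals $\int_0^LRKa\,ds$. In
view of \eqref{eq:dict}, we have proved the exact identity
\begin{equation}\label{eq:identity}
 \mm(\wt V)-\mm(V)=4\pi\sum_{n\ge0}\kappa_n\,d_n(V)
 +4\pi\int_0^LR(s)K(s)\,a(s)\,ds\,.
\end{equation}
Under (A1), Lemma~\ref{lem:jensen} shows that the last term is nonnegative. This
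is \eqref{eq:ineq}.

\medskip\noindent
Suppose that equality holds. Since $\int_0^LKa\,ds=a'(0)-a'(L)=2$, the curvature
is positive at some $s\in(0,L)$. By continuity, $R(s)=0$ there.
Lemma~\ref{lem:jensen} gives $A=I$, hence $T=0$, and $\wt V=V$ by
Proposition~\ref{prop:det}. Conversely, both sides of \eqref{eq:ineq} vanish when
$\wt V=V$. \qed

\begin{coro}\label{cor:dipole}
Assume {\rm(A1)}. If $\lambda_n(\wt V)=\lambda_n(V)$ and $d_n(\wt V)=d_n(V)$ for
all $n\ge0$, then $\wt V=V$ almost everywhere.
\end{coro}

\begin{proof}
Exchanging $V$ and $\wt V$ changes the sign of both sides of \eqref{eq:ineq}.
Hence equality holds in \eqref{eq:ineq}.
\end{proof}

\section{Uniqueness from the spectrum}\label{sec:uni}

\subsection{Two spectral invariants}

The following facts are classical; for the first, compare \cite{BH}.

\begin{lemma}\label{lem:inv}
If two zonal potentials $V$ and $\wt V$ are isospectral, then
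$\sigma_0(\wt V)=\sigma_0(V)$ and $\mm(\wt V)=\mm(V)$.
\end{lemma}

\begin{proof}
The operator $H(V)$ preserves each space of functions $u(s)e^{im\theta}$,
$m\in\Z$, and complex conjugation exchanges the spaces with indices $m$ and $-m$.
Their joint contribution to any multiplicity is thus even when $m\neq0$. The
space $m=0$ contributes $0$ or $1$. Hence $\sigma_0(V)$ is the set of eigenvalues
of $H(V)$ with odd multiplicity.

\medskip\noindent
Since $V$ is bounded, the Duhamel expansion gives, as $t\to0^+$,
\[
 \Tr e^{-tH(V)}-\Tr e^{t\Delta}
 =-t\Tr\bigl(Ve^{t\Delta}\bigr)+O\bigl(t^2\Tr e^{t\Delta}\bigr)\,.
\]
On the diagonal, the heat kernel of $M$ equals $(4\pi t)^{-1}+O(1)$ uniformly. The
right-hand side therefore tends to $-\mm(V)/4\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:even}}

By (A2) and the evenness of $V$, equation \eqref{eq:ode} is invariant under
$s\mapsto L-s$. As its eigenvalues are simple, each $\phi_n^2$ is even about
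$L/2$, whereas $a'$ is odd. Thus
\[
 d_n(V)=0\,,\qquad n\ge0\,.
\]
If $\wt V$ is isospectral to $V$, Lemma~\ref{lem:inv} shows that
Theorem~\ref{thm:ineq} applies and that both sides of \eqref{eq:ineq} are zero. We
conclude that $\wt V=V$ almost everywhere. \qed

\begin{rem}
The proof uses only the eigenvalues of odd multiplicity and the one-sided bound
$\mm(\wt V)\le\mm(V)$.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:field}}

The eigenvalues of $H(V+ta')$ on zonal functions are simple for every real $t$. By
analytic perturbation theory \cite{Ka}, each map $t\mapsto\lambda_n(V+ta')$ is
real-analytic on $\R$, with derivative $d_n(V)$ at $t=0$. By
Lemma~\ref{lem:inv},
\[
 \lambda_n(V+ta')=\lambda_n(\wt V+ta')
\]
for $t\in\mathcal T$, and hence for all $t\in\R$. Comparing values and first
derivatives at $t=0$, we obtain the hypotheses of Corollary~\ref{cor:dipole}.
\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

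We use the classical double commutation \cite{GL,GT}. For $n\ge0$ and $t\in\R$,
put
\[
 \tau(s)=1+(e^t-1)\int_0^s\phi_n^2\,dr\,,\qquad
 \mathcal D_{n,t}V=V-2(\log\tau)''\,.
\]
The new potential is bounded, since $\tau>0$ and $\phi_n^2=2\pi au_n^2$ is
Lipschitz. A direct computation shows that
\begin{equation}\label{eq:comm}
 \varphi(z,s)-\frac{(e^t-1)\,\phi_n(s)}{\tau(s)}
 \int_0^s\phi_n(r)\varphi(z,r)\,dr
\end{equation}
solves \eqref{eq:ode} for this potential. It is equivalent to $\sqrt s$ at $0$, so
it is the new regular solution.

\medskip\noindent
For $z=\lambda_m$ with $m\ne n$, the integral in \eqref{eq:comm} equals
$-\int_s^L\phi_n\varphi_m\,dr$, so \eqref{eq:comm} is equivalent to $\varphi_m$ as
$s\to L$. For $z=\lambda_n$, it equals $\varphi_n/\tau$. Every $\lambda_m$
therefore belongs to $\sigma_0(\mathcal D_{n,t}V)$. There is no other eigenvalue,
because both potentials have exactly $p$ eigenvalues inside $C_p$ for large $p$.
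Thus $\mathcal D_{n,t}$ preserves $\sigma_0$, multiplies $c_n$ by $e^t$, and
leaves the other $c_m$ unchanged. An integration by parts also gives
\begin{equation}\label{eq:mvar}
 \mm(\mathcal D_{n,t}V)-\mm(V)
 =4\pi(e^t-1)\int_0^L\frac{a'\phi_n^2}{\tau}\,ds\,.
\end{equation}

\medskip\noindent
Now suppose that $V$ is not even. By (A2), the reflected potential
$V(L-\cdot)\ne V$ has the same invariants $\sigma_0$ and $\mm$ as $V$. For this
pair the inequality \eqref{eq:ineq} is strict and its left-hand side is zero.
Hence $d_n(V)\ne0$ for some $n$.

\medskip\noindent
Fix $m\ne n$ and consider
\[
 F(t,t')=\mm\bigl(\mathcal D_{n,t}\mathcal D_{m,t'}V\bigr)\,.
\]
By \eqref{eq:comm} and \eqref{eq:mvar}, $F$ is smooth and
$\partial_tF(0,0)=4\pi d_n(V)\ne0$. The implicit function theorem provides a
function $t(t')$, defined for small $t'$, such that $F(t(t'),t')=\mm(V)$. The
potentials $\mathcal D_{n,t(t')}\mathcal D_{m,t'}V$ have the same $\sigma_0$ and
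$\mm$ as $V$. They are pairwise distinct, since their $m$-th constants are
$e^{t'}c_m$. \qed

\appendix
\section{Physical interpretation of the model: the hindered rotor}

\subsection{A rigid rotor in an axial environment}

On the round sphere, $H(V)$ describes the orientation of a rigid linear molecule
in an axially symmetric environment, and $s$ is the angle between the molecule and
the axis. The potential is even when the environment does not distinguish the two
ends of the molecule. Theorem~\ref{thm:even} says that the energy levels and their
degeneracies detect this symmetry and then determine the potential.

\medskip\noindent
A uniform electric field along the axis adds a term $t\cos s$. The numbers
$d_n(V)$ are the dipole moments of the states of angular momentum zero, that is,
their linear Stark shifts. By Corollary~\ref{cor:dipole}, these observable
quantities can replace the norming constants for every zonal potential.

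\subsection{Open problems}

The main question left by this paper is whether one spectrum determines every
zonal potential up to reflection. Theorem~\ref{thm:sharp} shows that a positive
answer must draw more than $\mm(V)$ from the nonzero angular momenta. It would
also be interesting to allow competitors that are not zonal in
Theorem~\ref{thm:even}.

\medskip\noindent
The identity \eqref{eq:identity} holds without (A1), but its last term then has no
evident sign, and we do not know whether Theorem~\ref{thm:even} survives. On the
round sphere of dimension $d\ge3$ two further obstacles appear. The parity of the
multiplicities no longer singles out the angular momentum zero, and the volume
density $\sin^{d-1}s$ is not concave.

\end{document}
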